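\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\bR{\mathbb{R}}\def\bS{\mathbb{S}}\def\bD{\mathbb{D}}
\def\cL{\mathcal{L}}\def\cS{\mathcal{S}}\def\cE{\mathcal{E}}\def\cG{\mathcal{G}}
\def\cQ{\mathcal{Q}}\def\cC{\mathcal{C}}\def\cW{\mathcal{W}}\def\cT{\mathcal{T}}
\def\ep{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Green functions without regularity assumptions]{Green functions of conormal derivative problems for Stokes systems without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

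\begin{abstract}
We consider the conormal derivative problem for stationary Stokes systems with bounded measurable coefficients in dimensions $d\ge3$. Assuming no regularity of solutions, we construct the Green function for all poles outside a set of Hausdorff dimension less than $d-2$, and we prove the usual estimates at almost every pole. The global pointwise bound is shown to be equivalent to a local boundedness property. The threshold $d-2$ is optimal, already for an isotropic fluid. We find scalar viscosities, bounded between positive constants, for which a weak solution blows up and no Green function exists at every point of a set of dimension arbitrarily close to $d-2$.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper is about the poles at which a Stokes system with rough coefficients has a Green function. Let $\Omega\subset\bR^d$, $d\ge3$, be a bounded domain, and let
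$$
\cL u=D_\alpha(A^{\alpha\beta}D_\beta u)=\Div(ADu).
$$
We regard $A(x)$ as a linear map on $d\times d$ matrices. It is measurable in $x$ and satisfies, for some $\lambda\in(0,1]$,
\begin{equation}\label{ell}
|A\xi|\le\lambda^{-1}|\xi|,\qquad A\xi:\xi\ge\lambda|\xi|^2\qquad(\xi\in\bR^{d\times d}).
\end{equation}
With $\mathcal Bu=(ADu)\nu$ denoting the conormal derivative, the Green function solves
$$
\left\{\begin{aligned}
\Div G(\cdot,y)&=0&&\text{in }\Omega,\\
\cL G(\cdot,y)+\nabla\Pi(\cdot,y)&=-\delta_yI+|\Omega|^{-1}I&&\text{in }\Omega,\\
\mathcal BG(\cdot,y)+\nu\Pi(\cdot,y)&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
$$

Choi, Dong, and Kim \cite{CDK} constructed $(G,\Pi)$ under two hypotheses: the Sobolev--Poincar\'e inequality in $\Omega$, and interior continuity of all solutions, with a scale invariant supremum estimate. Assuming that estimate also at the boundary, they proved
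\begin{equation}\label{pw}
|G(x,y)|\le C|x-y|^{2-d}.
\end{equation}
Their global estimates for $DG$ and $\Pi$ require, in addition, an exterior measure condition on $\Omega$.

We remove the hypotheses on solutions and the exterior measure condition, and we determine what remains true.
\begin{itemize}
\item If $\Omega$ supports the $L_2$ Poincar\'e inequality, then $(G,\Pi)$ exists for all poles outside a set of dimension at most $d-2-\delta$, where $\delta=\delta(d,\lambda)>0$ (Theorem \ref{T1}).
\item Under the Sobolev--Poincar\'e inequality, the estimates of \cite{CDK} hold up to the boundary for almost every pole. In particular $|G(x,y)|\le CM(x)M^*(y)|x-y|^{2-d}$ with $M,M^*$ finite almost everywhere. The energy estimate holds in the mean over the pole with a universal constant (Theorem \ref{T2}).
\item The uniform bound \eqref{pw} is equivalent to a local boundedness property of solutions (Theorem \ref{T3}).
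\item The number $d-2$ cannot be lowered, even for the system
\begin{equation}\label{phys}
\Div\big(\mu(x)(Du+Du^\top)\big)+\nabla p=0,\qquad\Div u=0,
\end{equation}
with a scalar viscosity $\mu$ between two positive constants. Weak solutions of \eqref{phys} can be unbounded in every dimension $d\ge3$ (Theorem \ref{T4}).
\end{itemize}

For other work on Green functions of Stokes systems with variable coefficients, see \cite{CL,CY,CD}, and \cite{CK2} for the conormal problem in the plane. For $d\ge3$ these papers follow Gr\"uter--Widman \cite{GW} and Hofmann--Kim \cite{HK}, and they rest on regularity of solutions. For elliptic systems, the equivalence of \eqref{pw} with local boundedness is due to Kang--Kim \cite{KK} and Choi--Kim \cite{CK}.

The results closest to Theorem \ref{T1} concern symmetric elliptic systems without pressure. Conlon--Giunti--Otto \cite{CGO} constructed the Dirichlet Green function for almost every pole, with averaged estimates. Giunti--Otto \cite{GO} proved that in $\bR^d$ the exceptional poles have zero $p$-capacity for some $p>2$, and so have dimension less than $d-2$. Their lower bound, obtained from De Giorgi's example \cite{DG}, is $d-3$. We close this gap as well; see Remark \ref{Rell}. Discontinuous solutions of anisotropic systems were constructed in \cite{So,JMS}, and divergence free ones in \cite{HLS}. We know of no earlier unbounded solution of \eqref{phys}.

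Our existence proof uses two ideas from \cite{CGO,GO}. Restricting solutions to a smaller ball is a Hilbert--Schmidt operation, and this can be combined with the Meyers estimate. We prove the first fact for Stokes systems up to a rough boundary, by treating the pressure through the global problem. In the examples we first choose a velocity and a stress, as in \cite{So,JMS}. We then approximate them by laminates of isotropic fluids, in the spirit of Milton--Cherkaev \cite{MC}. Nested blocks and laminates are also used, for the scalar Calder\'on problem, in \cite{OA}.

Section \ref{S2} contains the statements. Local solutions are studied in Section \ref{S3} and approximated Green functions in Section \ref{S4}. Theorems \ref{T1}--\ref{T3} are proved in Section \ref{S5}, and the examples are constructed in the Appendix.

\section{Main results}\label{S2}

We write $\Omega_r(x)=\Omega\cap B_r(x)$, $d_y=\operatorname{dist}(y,\partial\Omega)$, and $2^*=2d/(d-2)$. The radius $R_\Omega$ is defined by $|B_{R_\Omega}|=|\Omega|$. The average of $u$ over $U$ is $(u)_U$, and $\tilde W^1_q(\Omega)$ consists of the functions in $W^1_q(\Omega)$ with $(u)_\Omega=0$. A star marks objects associated with $\cL^*u=\Div(A^*Du)$. Every statement about $\cL$ applies equally to $\cL^*$.

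We say that $(u,p)\in\tilde W^1_2(\Omega)^d\times L_2(\Omega)$ is the \emph{solution with data $(f,F,g)$} if $\Div u=g$ and
\begin{equation}\label{weak}
\int_\Omega(ADu+pI):D\phi=\int_\Omega F:D\phi-\int_\Omega\big(f-(f)_\Omega\big)\cdot\phi
\end{equation}
for all $\phi\in W^1_2(\Omega)^d$. The \emph{adjoint solution} is defined with $A^*$ in place of $A$. We denote the columns of $F$ by $F_\alpha$.

\begin{definition}\label{D1}
A pair $(G(\cdot,y),\Pi(\cdot,y))$ is a \emph{Green function with pole $y\in\Omega$} if the following hold for each column $(v,\pi)=(G^{\cdot k}(\cdot,y),\Pi^k(\cdot,y))$.
\begin{enumerate}[$(a)$]
\item We have $v\in\tilde W^1_1(\Omega)^d$ and $\pi\in L_1(\Omega)$. Moreover, $v,Dv,\pi\in L_2(\Omega\setminus B_r(y))$ for all $r>0$.
\item We have $\Div v=0$, and for all $\phi\in W^1_\infty(\Omega)^d\cap C(\Omega)^d$,
$$
\int_\Omega(ADv+\pi I):D\phi=\phi^k(y)-(\phi^k)_\Omega.
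$$
\end{enumerate}
A \emph{Green function of $\cL$} is a measurable pair $(G,\Pi)$ on $\Omega\times\Omega$ that satisfies $(a)$ and $(b)$ for a.e.\ $y$, and also the following.
\begin{enumerate}[$(c)$]
\item If $f,g$ are bounded and $(u,p)$ is the adjoint solution with data $(f,0,g)$, then for a.e.\ $y$,
$$
u(y)=\int_\Omega\big(-G(x,y)^\top f(x)+\Pi(x,y)^\top g(x)\big)\,dx.
$$
\end{enumerate}
\end{definition}

This is the definition in \cite{CDK}, except that $(a)$ and $(b)$ are required there for every $y$. Theorem \ref{T4} shows that this is impossible in general.

\begin{assumption}\label{AP}
$\|\phi\|_{L_2(\Omega)}\le K\|D\phi\|_{L_2(\Omega)}$ for all $\phi\in\tilde W^1_2(\Omega)$.
\end{assumption}

\begin{assumption}\label{AS}
$\|\phi\|_{L_{2^*}(\Omega)}\le K_0\|D\phi\|_{L_2(\Omega)}$ for all $\phi\in\tilde W^1_2(\Omega)$.
\end{assumption}

Assumption \ref{AS} is the one made in \cite{CDK}. Assumption \ref{AP} is weaker and allows cusps. By the uniform boundedness principle, it is necessary for \eqref{weak} to be solvable for all $f\in L_2(\Omega)^d$.

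\begin{theorem}\label{T1}
Under Assumption \ref{AP}, $\cL$ has a Green function $(G,\Pi)$, unique up to null sets. There are $\delta=\delta(d,\lambda)>0$ and a set $E\subset\Omega$ with
$$
\dim_HE\le d-2-\delta
$$
such that the following holds for every $y\in\Omega\setminus E$. The pair $(G(\cdot,y),\Pi(\cdot,y))$ is a Green function with pole $y$, and every adjoint solution with bounded data $(f,F,g)$ satisfies
\begin{equation}\label{rep}
\lim_{\ep\to0}(u)_{B_\ep(y)}=\int_\Omega\big(-G(\cdot,y)^\top f+D_\alpha G(\cdot,y)^\top F_\alpha+\Pi(\cdot,y)^\top g\big).
\end{equation}
\end{theorem}

The constants in our estimates are expressed through local solutions. For $z\in\Omega$, let $\cS(z,R)$ be the set of triples
$$
h=(u,p,f)\in W^1_2(\Omega_R(z))^d\times L_2(\Omega_R(z))\times\bR^d
$$
such that $\Div u=0$ and $\int(ADu+pI):D\phi=-\int f\cdot\phi$ for all $\phi\in W^1_2(\Omega)^d$ that vanish outside a compact subset of $B_R(z)$. It is a Hilbert space with the norm
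$$
\|h\|_{z,R}^2=R^{-d}\int_{\Omega_R(z)}\big(|u|^2+R^2|Du|^2+R^2|p|^2\big)+R^4|f|^2.
$$
Set
$$
\omega(y,R)=1+\sup\big\{|(u)_{B_\ep(y)}|:\ h\in\cS(y,R),\ \|h\|_{y,R}\le1,\ 0<\ep\le\min\{R/8,d_y\}\big\}
$$
and $M(y,r)=\sup_{0<R\le r}\omega(y,R)$. Finally, put
$$
\cE(y,R)=\|G(\cdot,y)\|_{L_{2^*}(\Omega\setminus B_R(y))}+\|DG(\cdot,y)\|_{L_2(\Omega\setminus B_R(y))}+\|\Pi(\cdot,y)\|_{L_2(\Omega\setminus B_R(y))}.
$$

\begin{theorem}\label{T2}
Let Assumption \ref{AS} hold, and let $0<r\le R_\Omega$.
\begin{enumerate}[$(a)$]
\item $M(y,r)$ and $M^*(y,r)$ are finite at every Lebesgue point $y$ of $A$.
\item Suppose that $M^*:=M^*(y,r)<\infty$. Then there is a Green function with pole $y$, equal to that of Theorem \ref{T1} if $y\notin E$, such that for $0<R\le r$:
\begin{enumerate}[$i)$]
\item $\cE(y,R)\le CM^*R^{(2-d)/2}$.
\item $|\{|G(\cdot,y)|>t\}|\le C(M^*/t)^{d/(d-2)}$ for $t\ge M^*r^{2-d}$.
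\item $|\{|DG(\cdot,y)|+|\Pi(\cdot,y)|>t\}|\le C(M^*/t)^{d/(d-1)}$ for $t\ge M^*r^{1-d}$.
\item $\|G(\cdot,y)\|_{L_q(\Omega_R(y))}\le C_qM^*R^{2-d+d/q}$ for $1\le q<\frac d{d-2}$.
\item $\||DG(\cdot,y)|+|\Pi(\cdot,y)|\|_{L_q(\Omega_R(y))}\le C_qM^*R^{1-d+d/q}$ for $1\le q<\frac d{d-1}$.
\item $|G(x,y)|\le CM(x,r)M^*\min\{|x-y|,r\}^{2-d}$ for a.e.\ $x\in\Omega$.
\end{enumerate}
\item We have $G(x,y)=G^*(y,x)^\top$ a.e.\ in $\Omega\times\Omega$. For all $z\in\Omega$ and $0<R\le R_\Omega$,
\begin{equation}\label{mean}
\|\cE(\cdot,R)\|_{L_{2^*}(\Omega_R(z))}\le C.
\end{equation}
\end{enumerate}
Here $C=C(d,\lambda,K_0)$ and $C_q=C_q(d,\lambda,K_0,q)$.
\end{theorem}

\begin{theorem}\label{T3}
Under Assumption \ref{AS}, the following are equivalent.
\begin{enumerate}[$(a)$]
\item For some $C$, the bound \eqref{pw} holds a.e.\ in $\Omega\times\Omega$.
\item There are $r\in(0,R_\Omega]$ and $C$ such that $\|u\|_{L_\infty(\Omega_{R/2}(z))}\le C\|h\|_{z,R}$ whenever $z\in\Omega$, $0<R\le r$, and $h=(u,p,f)$ belongs to $\cS(z,R)$ or $\cS^*(z,R)$.
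\end{enumerate}
In this case $M(\cdot,r)$ and $M^*(\cdot,r)$ are bounded, so Theorem \ref{T2}~$(b)$ holds at every pole with uniform constants.
\end{theorem}

\begin{remark}
The interior hypothesis of \cite{CDK} includes the estimate
$$
\|u\|_{L_\infty(B_{R/2})}\le A_0\big(R^{-d/2}\|u\|_{L_2(B_R)}+R^2\|f\|_{L_\infty(B_R)}\big)
$$
for $\cL$ and $\cL^*$ in balls $B_R\subset\Omega$ with $R<R_0$. This bounds $M(y,r)$ and $M^*(y,r)$ for $r<\min\{R_0,d_y\}$. Together with the boundary hypothesis of \cite{CDK}, it gives Theorem \ref{T3}~$(b)$ by a covering argument. We thus recover the estimates in the two main theorems of \cite{CDK}, with neither continuity of solutions nor the exterior measure condition.
\end{remark}

In the last theorem, $\bS$ is either the space of all matrices or the space of symmetric matrices. We write $\xi_\bS$ for the orthogonal projection of $\xi$ onto $\bS$, and $\bD u=(Du)_\bS$.

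\begin{theorem}\label{T4}
Let $\Omega\subset\bR^d$ be a bounded domain, $d\ge3$, and let $s<d-2$. For either choice of $\bS$, there are $\Lambda\ge1$, a closed null set $Z\subset\bR^d$ with $\dim_H(Z\cap\Omega)>s$, and a function $\mu:\bR^d\to[\Lambda^{-1},\Lambda]$, smooth outside $Z$, with the following properties.
\begin{enumerate}[$(a)$]
\item The system $\Div(\mu\bD u)+\nabla p=0$, $\Div u=0$ in $\Omega$ has a weak solution $(u,p)\in W^1_2(\Omega)^d\times L_2(\Omega)$ such that $u$ is essentially unbounded near every point of $Z\cap\Omega$.
\item Let $A\xi=\mu\xi_\bS-c\xi^\top$ with any constant $c$. Then there is no Green function with a pole in $Z\cap\Omega$.
\end{enumerate}
\end{theorem}

\begin{remark}
The term $c\xi^\top$ does not change the equation in $\Omega$, since $\Div(Du^\top)=\nabla\Div u$. Condition \eqref{ell} holds with $c=0$ when $\bD u=Du$, and with $0<c<\Lambda^{-1}$ when $\bD u$ is the symmetric gradient. Hence, over all elliptic $A$, the supremum of the dimensions of the sets of poles without a Green function is exactly $d-2$, and it is not attained. We do not determine the best $\delta$ for a fixed $\lambda$.
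\end{remark}

\section{Auxiliary results}\label{S3}

\begin{lemma}\label{Lsol}
Let Assumption \ref{AP} hold and $g\in L_2(\Omega)$. Let $\ell$ be a linear functional on $W^1_2(\Omega)^d$ with $|\ell(\phi)|\le L\|D\phi\|_{L_2}$. There is a unique $(u,p)\in\tilde W^1_2(\Omega)^d\times L_2(\Omega)$ such that $\Div u=g$ and $\int_\Omega(ADu+pI):D\phi=\ell(\phi)$ for all $\phi$. Moreover,
$$
\|Du\|_{L_2}+\|p\|_{L_2}\le C(d,\lambda)(L+\|g\|_{L_2}).
$$
\end{lemma}

\begin{proof}
We argue as in \cite[Section 3]{CDK}. The space $\tilde W^1_2(\Omega)^d$ is complete under $\|D\cdot\|_{L_2}$. On it, the divergence has a right inverse of norm at most one, namely $\nabla\Delta^{-1}(g1_\Omega)$ minus its mean. This reduces the problem to $g=0$. The Lax--Milgram lemma on divergence free fields gives $u$. The remaining functional vanishes on these fields, so it factors through the divergence. This gives $p$.
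\end{proof}

Let $h=(u,p,f)\in\cS(z,R)$, $\sigma=ADu+pI$, and $\eta\in C_0^\infty(B_R(z))$. Testing with $\eta\phi$ shows that $(\eta u-(\eta u)_\Omega,\eta p)$ is the solution with data
\begin{equation}\label{cut}
\big(\sigma\nabla\eta+\eta f,\ A(u\otimes\nabla\eta),\ u\cdot\nabla\eta\big).
\end{equation}
The first entry has mean zero, as one sees by taking $\phi$ constant.

\begin{lemma}\label{LHS}
Let Assumption \ref{AS} hold, $z\in\Omega$, and $R\le R_\Omega$. The restriction map $\cS(z,R)\to\cS(z,3R/4)$ has Hilbert--Schmidt norm at most $C(d,\lambda,K_0)$.
\end{lemma}

\begin{proof}
By scaling, we take $R=1$. Then $|\Omega|\ge|B_1|$, so $\|\phi\|_{L_{2^*}}\le C\|\phi\|_{W^1_2}$ on $W^1_2(\Omega)$. By \cite[Corollary 2.4.3]{Da}, this inequality implies that the Neumann heat semigroup satisfies $\|e^{t\Delta}\|_{L_2\to L_\infty}\le Ct^{-d/4}$ for $t\le1$. Hence $e^{t\Delta}:L_2(\Omega)\to L_2(\Omega_1(z))$ has Hilbert--Schmidt norm at most $Ct^{-d/4}$. The spectral theorem gives $\|\phi-e^{t\Delta}\phi\|_{L_2}\le t^{1/2}\|D\phi\|_{L_2}$. Taking $t=j^{-2/(d+2)}$, we see that the singular values of the restriction $J:W^1_2(\Omega)\to L_2(\Omega_1(z))$ satisfy
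$$
s_j(J)\le t^{1/2}+Cj^{-1/2}t^{-d/4}\le Cj^{-1/(d+2)}.
$$

Let $3/4\le r<r'\le1$. Take $\eta,\tilde\eta\in C_0^\infty(B_{r'}(z))$ with $\eta=1$ on $B_r(z)$ and $\tilde\eta=1$ on $\supp\eta$. For $\phi\in\tilde W^1_2(\Omega)^d$ we have $\|\tilde\eta\phi\|_{W^1_2}\le C\|D\phi\|_{L_2}$. Thus, for $h\in\cS(z,r')$,
$$
\Big|\int\sigma\nabla\eta\cdot\phi\Big|=\Big|\int\sigma\nabla\eta\cdot\tilde\eta\phi\Big|\le C\|J^*(\sigma\nabla\eta)\|_{W^1_2}\|D\phi\|_{L_2}.
$$
Lemma \ref{Lsol} and \eqref{cut} now yield
$$
\|h\|_{z,r}\le C\big(\|J(\tilde\eta u)\|_{L_2}+\|J^*(\sigma\nabla\eta)\|_{W^1_2}+|f|\big).
$$
The maps $h\mapsto\tilde\eta u\in W^1_2$ and $h\mapsto\sigma\nabla\eta\in L_2$ are bounded. By the min--max principle, the restriction $\cS(z,r')\to\cS(z,r)$ has singular values at most $Cj^{-1/(d+2)}$. We compose $d+2$ such restrictions, with equally spaced radii, and use $s_{i+j-1}(ST)\le s_i(S)s_j(T)$. The composition has singular values at most $C/j$.
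\end{proof}

We call $u\in W^1_2(B)^d$ an \emph{interior solution} in a ball $B\subset\Omega$ if $\Div u=0$ and $\cL u+\nabla p=0$ in $B$ for some $p\in L_2(B)$. A constant force is a gradient, so the velocity of any $h\in\cS(z,R)$ is an interior solution when $B_R(z)\subset\Omega$. The Meyers estimate for Stokes systems \cite{GM} gives $q=q(d,\lambda)\in(2,3)$ such that interior solutions satisfy
\begin{equation}\label{meyers}
(|Du|^q)^{1/q}_{B_{R/2}}\le C(d,\lambda)(|Du|^2)^{1/2}_{B_{3R/4}}.
\end{equation}

\begin{lemma}\label{Lmaj}
\begin{enumerate}[$(a)$]
\item In the setting of Lemma \ref{LHS}, there is a function $H$ on $\Omega_{R/2}(z)$ with $\|H\|_{L_{2^*}}\le CR^{(d-2)/2}$ such that $|u|\le H\|h\|_{z,R}$ a.e.\ for every $h\in\cS(z,R)$.
\item If $B_R(z)\subset\Omega$, there is a function $H$ on $B_{R/2}(z)$ with $\|H\|_{L_q}\le C(d,\lambda)R^{d/q}$ such that $|Du|\le H(|Du|^2)^{1/2}_{B_R(z)}$ a.e.\ for every interior solution in $B_R(z)$.
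\end{enumerate}
\end{lemma}

\begin{proof}
Take $R=1$, and let $h_j=(u_j,p_j,f_j)$ be an orthonormal basis of $\cS(z,1)$. For $(a)$, set $H=(\sum|u_j|^2)^{1/2}$. The pointwise bound is the Cauchy--Schwarz inequality. By the Minkowski and Sobolev inequalities,
$$
\|H\|_{L_{2^*}}^2\le\sum_j\|u_j\|^2_{L_{2^*}(\Omega_{1/2}(z))}\le C\sum_j\|h_j\|_{z,3/4}^2\le C.
$$
For $(b)$, apply Lemma \ref{LHS} with $B_1(z)$ in place of $\Omega$. In the same way, \eqref{meyers} bounds $(\sum|Du_j|^2)^{1/2}$ in $L_q$. After subtracting the means of $u$ and $p$, an interior solution satisfies $\|(u,p,0)\|_{z,1}\le C\|Du\|_{L_2(B_1(z))}$. This follows from the Poincar\'e inequality and the pressure estimate in a ball.
\end{proof}

For $0<\ep\le R\le d_y$, let $N(y,\ep,R)$ be the least constant such that
$$
(|Du|^2)^{1/2}_{B_\ep(y)}\le N(y,\ep,R)\,(|Du|^2)^{1/2}_{B_R(y)}
$$
for all interior solutions in $B_R(y)$. Clearly $N(y,\ep,R)\le(R/\ep)^{d/2}$.

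\begin{lemma}\label{LN}
\begin{enumerate}[$(a)$]
\item There are $\beta\in(0,1)$ and $\delta>0$, depending only on $d$ and $\lambda$, and a set $E$ with $\dim_HE\le d-2-\delta$, such that for $y\in\Omega\setminus E$,
$$
N(y,\ep,2^{-k})\le C_y\ep^{-\beta}\qquad\text{whenever }k\ge1\text{ and }\ep\le2^{-k}\le d_y.
$$
\item If $y$ is a Lebesgue point of $A$, there is $r_y\in(0,d_y]$ such that $N(y,\ep,R)\le C(d,\lambda)(R/\ep)^{1/2}$ for $\ep\le R\le r_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Let $R=2^{-k}$, and choose a maximal $R/8$-separated set of points $z$ with $d_z\ge R$. Let $H_k$ be the maximum of the functions given by Lemma \ref{Lmaj}~$(b)$ for the balls $B_{R/2}(z)$, each extended by zero. These balls have bounded overlap, so $\int H_k^q\le C|\Omega|$. Thus $W=\sum_kk^{-2}H_k^q$ is integrable.

If $d_y\ge R$ and $\ep\le R/8$, then $B_\ep(y)\subset B_{R/4}(z)$ and $B_{R/2}(z)\subset B_R(y)$ for one of the points $z$. Hence
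$$
N(y,\ep,R)\le C(H_k^q)^{1/q}_{B_\ep(y)}\le Ck\,(W)^{1/q}_{B_\ep(y)}.
$$
Fix $2/q<\beta'<\beta<1$, and set $\delta=\beta'q-2$. Since $W$ is integrable, $\sup_\ep\ep^{\beta'q-d}\int_{B_\ep(y)}W$ is finite outside a set $E$ of zero $(d-\beta'q)$-dimensional Hausdorff measure \cite[Section 2.4.3]{EG}. For $y\notin E$ we get $N\le C_yk\ep^{-\beta'}$, and $k\le\log_2(1/\ep)$. The case $\ep>R/8$ is trivial.

$(b)$ Let $u$ be an interior solution in $B_R=B_R(y)$ with $(|Du|^2)_{B_R}=1$. Let $v$ solve the Stokes system with the constant coefficients $A(y)$ in $B_{R/2}$, with $v=u$ on the boundary. Testing with $u-v$ and using \eqref{meyers}, we find
$$
(|Du-Dv|^2)_{B_{R/2}}\le C(|A-A(y)|^2|Du|^2)_{B_{R/2}}=o(1)\qquad(R\to0),
$$
uniformly in $u$. Also $|Dv|\le C$ in $B_{R/4}$. Therefore $N(y,\theta R,R)\le C+o(1)\theta^{-d/2}$ for $\theta\le1/4$. For a suitable $\theta=\theta(d,\lambda)$ and all small $R$, this is at most $\theta^{-1/2}$. Iteration gives the claim.
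\end{proof}

\section{Approximated Green functions}\label{S4}

Let $y\in\Omega$ and $0<\ep\le d_y$. As in \cite{CDK}, the $k$-th column $(v,\pi)$ of $(G_\ep(\cdot,y),\Pi_\ep(\cdot,y))$ is defined by Lemma \ref{Lsol}, with $\Div v=0$ and
\begin{equation}\label{app}
\int_\Omega(ADv+\pi I):D\phi=(\phi^k)_{B_\ep(y)}-(\phi^k)_\Omega.
\end{equation}
Let $(u,p)$ be the adjoint solution with data $(f,F,g)$. Testing each equation with the other velocity gives
\begin{equation}\label{dual}
(u)_{B_\ep(y)}=\int_\Omega\big(-G_\ep(\cdot,y)^\top f+D_\alpha G_\ep(\cdot,y)^\top F_\alpha+\Pi_\ep(\cdot,y)^\top g\big).
\end{equation}
If the data vanish in $\Omega_R(y)$, then $(u,p,-(f)_\Omega)\in\cS^*(y,R)$. We write $\cG_\ep=(G_\ep,DG_\ep,\Pi_\ep)(\cdot,y)$, and we define $\cE_\ep(y,R)$ in the same way as $\cE(y,R)$.

\begin{lemma}\label{Ldiff}
Let Assumption \ref{AP} hold, and let $\ep/2\le\ep'\le\ep\le R\le d_y$. Then, with $C=C(d,\lambda,K)$,
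$$
\|\cG_\ep-\cG_{\ep'}\|_{L_2(\Omega)}\le C\ep^{1-d/2},\qquad
\|\cG_\ep-\cG_{\ep'}\|_{L_2(\Omega\setminus B_R(y))}\le C\ep R^{-d/2}N^*(y,\ep,R).
$$
\end{lemma}

\begin{proof}
For data of $L_2$ norm at most one, the adjoint solution satisfies $\|Du\|_{L_2}\le C$. By the Poincar\'e inequality in a ball,
$$
|(u)_{B_\ep(y)}-(u)_{B_{\ep'}(y)}|\le C\ep(|Du|^2)^{1/2}_{B_\ep(y)}\le C\ep^{1-d/2}.
$$
If the data vanish in $B_R(y)$, the middle term is at most $C\ep R^{-d/2}N^*(y,\ep,R)$. Both estimates follow from \eqref{dual} by duality.
\end{proof}

\begin{lemma}\label{Lunif}
Let Assumption \ref{AS} hold, $\ep\le d_y$, and $R\le R_\Omega$. Then
$$
\cE_\ep(y,R)\le C(d,\lambda,K_0)\,\omega^*(y,R)R^{(2-d)/2}.
$$
\end{lemma}

\begin{proof}
Take data that vanish in $\Omega_R(y)$ and satisfy $\|f\|_{L_{2d/(d+2)}}+\|F\|_{L_2}+\|g\|_{L_2}\le1$. Then
$$
\|u\|_{L_{2^*}}+\|Du\|_{L_2}+\|p\|_{L_2}\le C,\qquad|(f)_\Omega|\le CR^{-(d+2)/2}.
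$$
Hence $(u,p,-(f)_\Omega)$ has norm at most $CR^{(2-d)/2}$ in $\cS^*(y,R)$, and so
$$
|(u)_{B_\ep(y)}|\le C\omega^*(y,R)R^{(2-d)/2}.
$$
This follows from the definition of $\omega^*$ if $\ep\le R/8$, and from H\"older's inequality otherwise. Now use \eqref{dual}.
\end{proof}

The next lemma replaces the boundary Caccioppoli inequality, for which \cite{CDK} needs the exterior measure condition.

\begin{lemma}\label{Lweight}
Let Assumption \ref{AP} hold, $R\le R_\Omega$, and $\ep\le\min\{R/8,d_y\}$. Suppose that $|G_\ep(x,y)|\le C_0(|x-y|+\ep)^{2-d}$ for a.e.\ $x$. Then
$$
\big\||DG_\ep(\cdot,y)|+|\Pi_\ep(\cdot,y)|\big\|_{L_2(\Omega\setminus B_{R/2}(y))}\le C(d,\lambda,C_0)R^{(2-d)/2}.
$$
\end{lemma}

\begin{proof}
Put $\varrho=|x-y|+\ep$ and $w=\min\{\varrho,R\}^{d-1}$. Then $w$ and $1/w$ are $A_2$ weights on $\bR^d$, with constants depending only on $d$. The hypothesis gives $w|v|\le CR$ and $\int_\Omega w^{-1}|\nabla w|^2|v|^2\le CR$. Testing \eqref{app} with $wv$, we obtain
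\begin{equation}\label{w1}
\int_\Omega w|Dv|^2\le CR^{1/2}\Big(\int_\Omega w(|Dv|^2+\pi^2)\Big)^{1/2}+CR.
\end{equation}
Next we test with $\phi=\nabla\Delta^{-1}(w\pi1_\Omega)$. With $\Phi=|B_\ep|^{-1}1_{B_\ep(y)}-|\Omega|^{-1}1_\Omega$, this gives
$$
\int_\Omega w\pi^2=-\int_\Omega ADv:D\phi-\int_\Omega w\pi\,D_k\Delta^{-1}\Phi.
$$
Second order Riesz transforms are bounded on $L_2$ with an $A_2$ weight \cite{CF}, so $\int w^{-1}|D\phi|^2\le C\int_\Omega w\pi^2$. Moreover, $|D\Delta^{-1}\Phi|\le C(\varrho^{1-d}+R_\Omega^{1-d})$, and therefore $\int_\Omega w|D\Delta^{-1}\Phi|^2\le CR$. It follows that
$$
\int_\Omega w\pi^2\le C\int_\Omega w|Dv|^2+CR.
$$
Together with \eqref{w1}, this yields $\int_\Omega w(|Dv|^2+\pi^2)\le CR$. It remains to note that $w\ge(R/2)^{d-1}$ outside $B_{R/2}(y)$.
\end{proof}

\section{Proofs of main theorems}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}]
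Let $E$ be given by Lemma \ref{LN}~$(a)$ for $\cL^*$, and let $y\notin E$. Fix a dyadic number $R_y\le\min\{d_y,1/2\}$, and let $\ep/2\le\ep'\le\ep\le R_y$. By Lemma \ref{Ldiff}, for dyadic $R\in[\ep,R_y]$,
$$
\|\cG_\ep-\cG_{\ep'}\|_{L_2(\Omega\setminus B_R(y))}\le C_y\ep^{1-\beta}R^{-d/2}.
$$
We split $\Omega$ into $\Omega\setminus B_{R_y}(y)$, dyadic annuli, and a central ball of radius at most $2\ep$. On the central ball we use the first estimate of Lemma \ref{Ldiff}. H\"older's inequality on each piece gives
$$
\|\cG_\ep-\cG_{\ep'}\|_{L_1(\Omega)}\le C_y\ep^{1-\beta}\log(2/\ep).
$$
Both bounds are summable over dyadic $\ep$. Thus, as $\ep\to0$, $\cG_\ep$ converges in $L_1(\Omega)$ and in $L_2(\Omega\setminus B_r(y))$ for each $r>0$.

The limit defines $(G(\cdot,y),\Pi(\cdot,y))$. It can be taken jointly measurable, because $\cG_\ep$ depends continuously on $y$. Passing to the limit in \eqref{app} and \eqref{dual}, we obtain Definition \ref{D1}~$(a)$, $(b)$, and \eqref{rep}. Property $(c)$ follows from \eqref{rep} by the Lebesgue differentiation theorem. Uniqueness follows by applying $(c)$ to a countable dense family of continuous data.
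\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
$(a)$ Let $R\le r_y$, $\ep\le R$, and $h\in\cS(y,R)$. Lemma \ref{LN}~$(b)$ and the Poincar\'e inequality on dyadic balls give
$$
|(u)_{B_\ep(y)}-(u)_{B_R(y)}|\le C\sum_{j\ge0}2^{-j/2}R\,(|Du|^2)^{1/2}_{B_R(y)}\le C\|h\|_{y,R}.
$$
Thus $\omega(y,R)\le C$. For $R>r_y$ we get $\omega(y,R)\le C(R/r_y)^{d/2}$, by restricting to $B_{r_y}(y)$ if $\ep\le r_y/8$ and by H\"older's inequality otherwise. The same argument applies to $\cL^*$.

$(b)$ By Lemma \ref{Lunif}, $i)$ holds for $(G_\ep,\Pi_\ep)$, uniformly in $\ep$. H\"older's inequality on the sets $\Omega_{2^{-j}R}(y)\setminus B_{2^{-j-1}R}(y)$ and summation in $j$ give $iv)$ and $v)$, again uniformly. Hence, along a sequence $\ep\to0$, $(G_\ep,\Pi_\ep)$ converges weakly in $W^1_q(\Omega)\times L_q(\Omega)$ for $1<q<d/(d-1)$. The limit is a Green function with pole $y$ that satisfies $i)$, $iv)$, and $v)$. If $y\notin E$, it is the one constructed above.

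Chebyshev's inequality and $i)$ give
$$
|\{|G(\cdot,y)|>t\}|\le CR^d+\big(CM^*R^{(2-d)/2}/t\big)^{2^*}.
$$
Choosing $R$ so that $t=M^*R^{2-d}$, we obtain $ii)$. The proof of $iii)$ is the same, with the exponent $2$ and $t=M^*R^{1-d}$.

For $vi)$, let $R=\frac12\min\{|x-y|,r\}$, and let $(v,\pi)$ be the $k$-th column. Passing to the limit in \eqref{app}, we see that $h=(v,\pi,e_k/|\Omega|)\in\cS(x,R)$. By $i)$,
$$
\|h\|_{x,R}\le C\big(R^{(2-d)/2}\cE(y,R)+R^2/|\Omega|\big)\le CM^*R^{2-d}.
$$
At Lebesgue points $x$ of $v$ we have $|v(x)|\le M(x,r)\|h\|_{x,R}$, which proves $vi)$.

$(c)$ Let $H$ be given by Lemma \ref{Lmaj}~$(a)$ for $\cS^*(z,R/2)$, extended by zero. If $y\in\Omega_{R/8}(z)$, then elements of $\cS^*(y,R)$ restrict to $\cS^*(z,R/2)$, and $B_{R/8}(y)\subset B_{R/4}(z)$. Hence $\omega^*(y,R)\le1+C\mathcal MH(y)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Lemma \ref{Lunif} and the maximal theorem give \eqref{mean} on $\Omega_{R/8}(z)$. A covering gives it on $\Omega_R(z)$.

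By \eqref{mean} and H\"older's inequality, the integral of $|G|$ over $\{R<|x-y|\le2R\}$ is at most $CR^2$, with $C$ now depending on $\Omega$. Thus $G\in L_1(\Omega\times\Omega)$, and likewise for $G^*$. Let $f_1,f_2$ be bounded. If $u_1$ is the adjoint solution with data $(f_1,0,0)$ and $u_2$ is the solution with data $(f_2,0,0)$, then $\int u_1\cdot f_2=\int u_2\cdot f_1$. Definition \ref{D1}~$(c)$ and Fubini's theorem now give $G(x,y)=G^*(y,x)^\top$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If $(b)$ holds, then $M(\cdot,r)$ and $M^*(\cdot,r)$ are bounded. Since $\Omega$ is bounded, $(a)$ follows from Theorem \ref{T2}~$(b)$ $vi)$.

Assume $(a)$. Comparing \eqref{dual} with Definition \ref{D1}~$(c)$, we see that $G_\ep(x,y)=(G(x,\cdot))_{B_\ep(y)}$ for a.e.\ $x$. Thus $|G_\ep(x,y)|\le C(|x-y|+\ep)^{2-d}$ for every $y\in\Omega$.

Let $R\le R_\Omega$, $\ep\le\min\{R/8,d_y\}$, and $h\in\cS^*(y,R)$. Take $\eta\in C_0^\infty(B_R(y))$ with $0\le\eta\le1$, $\eta=1$ on $B_{R/2}(y)$, and $|\nabla\eta|\le C/R$. We apply \eqref{dual} to the adjoint version of \eqref{cut}. With $U=\Omega_R(y)\setminus B_{R/2}(y)$, this gives
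\begin{align*}
|(u)_{B_\ep(y)}|\le{}&|(\eta u)_\Omega|+|f|\,\|G_\ep\|_{L_1(\Omega_R(y))}+CR^{-1}\|G_\ep\|_{L_2(U)}\big\||Du|+|p|\big\|_{L_2(U)}\\
&+CR^{-1}\big\||DG_\ep|+|\Pi_\ep|\big\|_{L_2(U)}\|u\|_{L_2(U)}.
\end{align*}
By the pointwise bound and Lemma \ref{Lweight}, the right side is at most $C\|h\|_{y,R}$. Thus $\omega^*\le C$. By Theorem \ref{T2}~$(c)$, $G^*$ also satisfies \eqref{pw}, so $\omega\le C$. Applying these bounds with radius $R/2$ at the Lebesgue points $y\in\Omega_{R/2}(z)$ of $u$, we obtain $(b)$.
\end{proof}

\section{Appendix: examples with scalar viscosity}\label{S6}

Here we prove Theorem \ref{T4}. Until its last step, we work in $\bR^3$. We write $\sigma^\circ$ for the trace free part of $\sigma$, and $\bS_0$ for the trace free matrices in $\bS$. A smooth pair $(U,\Sigma)$ with values in $\bR^3\times\bS$ is \emph{admissible} if $\Div U=0$ and $\Div\Sigma=0$. Its \emph{states} are the values of $(\bD U,\Sigma)$.

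Let $\Div'$ be the divergence in $(x_1,x_2)$. For $\alpha$ with values in $\bR^2$ and $\Phi$ with values in symmetric $2\times2$ matrices, set
$$
\cW\alpha=\begin{pmatrix}D_3\alpha\\-\Div'\alpha\end{pmatrix},\qquad
\cT\Phi=\begin{pmatrix}D_3^2\Phi&-D_3\Div'\Phi\\-(D_3\Div'\Phi)^\top&\Div'\Div'\Phi\end{pmatrix}.
$$
Both fields are divergence free.

\begin{lemma}\label{Lcut}
Let $B'\Subset B$ be concentric balls, and let $(U,\Sigma)$ be admissible on $\overline B$. There is an admissible pair, compactly supported in $B$ and equal to $(U,\Sigma)$ on $B'$, whose $C^1$ norm is at most $C(B,B')\|(U,\Sigma)\|_{C^3(\overline B)}$.
\end{lemma}

\begin{proof}
Let the center be $0$. We write $U=\cW\alpha$ and, in the symmetric case, $\Sigma=\cT\Phi$. To do so, integrate the equations for $D_3\alpha$ and $D_3^2\Phi$ from the plane $x_3=0$. Choose the initial values of $\alpha$, $\Phi$, and $D_3\Phi$, by integration in $x_1$ and $x_2$, so that the remaining components agree on this plane. Since the divergences vanish, they then agree in $B$. A nonsymmetric $\Sigma$ is treated row by row with $\cW$. Finally, multiply the potentials by a cutoff function.
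\end{proof}

Fix $P=\operatorname{diag}(1,-1,0)$ and $\rho\in(0,1/2)$, and put $B^\pm=B_\rho(\pm e_1/2)$. The next lemma gives our building blocks.

\begin{lemma}\label{Lblock}
Let $t>0$ and $2t^2\rho^3<1$. There is an admissible pair $(U_t,\Sigma_t)$ on $\bR^3$, with $\Sigma_t$ symmetric and $\Sigma_t:DU_t>0$ everywhere, such that
$$
(U_t,\Sigma_t)=\begin{cases}(Px,P)&\text{outside a compact subset of }B_1,\\(e_1+tP(x\mp e_1/2),\,tP)&\text{near }\overline{B^\pm}.\end{cases}
$$
\end{lemma}

\begin{proof}
We may take $\bS$ to be the symmetric matrices. Let $O=B_1\setminus(\overline{B^+}\cup\overline{B^-})$, which is connected. Lemma \ref{Lcut} gives an admissible pair $(U,\Sigma)$ with the prescribed values. We modify it on compact subsets of $O$.

\emph{Step 1.} We arrange that $\bD U\ne0$ everywhere. Outside a compact set $O'\subset O$ we have $DU\in\{P,tP\}$. For $Q\in\bS_0$, cutting off a potential gives a divergence free $w_Q\in C_0^\infty(O)$, linear in $Q$, with $w_Q=Qx$ near $O'$. Since $\dim\bS_0=5>3$, the range of $-\bD U$ is a null set in $\bS_0$. Choose a small $Q$ outside this range, and replace $U$ by $U+w_Q$.

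\emph{Step 2.} Let $e=\Sigma:DU$. The fields $U-Px$ and $\Sigma-P$ are compactly supported in $B_1$, and $\Div\Sigma=0$. Hence $\int_{B_1}e=|P|^2|B_1|$, and
$$
\int_Oe=(1-2t^2\rho^3)|P|^2|B_1|>0.
$$
Also $e>0$ near $\partial O$. So there is a smooth $\tilde e>0$ on $\overline O$ that equals $e$ near $\partial O$ and has the same integral. Since $O$ is connected, $\tilde e-e=\Div V$ for some $V\in C_0^\infty(O)^3$.

By Step 1 and a partition of unity, $V$ is a finite sum of fields $V_l\in C_0^\infty(O)^3$, each with the following property: for some orthonormal vectors $m_l,n_l$,
\begin{equation}\label{nondeg}
V_l\cdot n_l=0,\qquad m_l\cdot DU\,m_l\ne0\quad\text{on }\supp V_l.
\end{equation}
We claim that one can add $\Div V_l$ to $\Sigma:DU$, with an arbitrarily small uniform error and an arbitrarily small uniform change of $DU$. Such a change preserves \eqref{nondeg}. Applying the claim to each $l$ in turn makes $\Sigma:DU$ uniformly close to $\tilde e$ on $O$, and hence positive.

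\emph{Step 3.} We prove the claim. Drop the index $l$, and rotate so that $m=e_2$ and $n=e_3$. Define a symmetric $2\times2$ field $T$, supported in $\supp V$, by
$$
T_{11}=2V^1,\qquad T_{12}=2V^2,\qquad\sum_{i,j\le2}T_{ij}D_jU^i=0.
$$
The last condition determines $T_{22}$, because $D_2U^2\ne0$ on $\supp V$. Take $\chi\in C_0^\infty(O)$ with $0\le\chi\le1$ and $\chi=1$ near $\supp V$. For $\kappa>0$ and large $k$, put $\theta=kx_3$ and
$$
w=\cW(-\kappa k^{-2}\chi\cos\theta\,e_1),\qquad\tau_1=\cT\big(-(\kappa k)^{-1}T\sin\theta\big).
$$
Then $|Dw|\le\kappa+O(1/k)$, and $Dw=\kappa\cos\theta\,e_1\otimes e_3$ on $\supp V$. Up to $O(1/k)$, the blocks of $\tau_1$ are
$$
\kappa^{-1}(kT\sin\theta-2D_3T\cos\theta),\qquad\kappa^{-1}\Div'T\cos\theta,\qquad0.
$$
The term of order $k$ is orthogonal to $DU$, and $(\Div'T)_1=2\Div V$. Therefore
$$
\tau_1:D(U+w)=b\cos\theta+(1+\cos2\theta)\Div V+O(1/k),
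$$
where $b$ is smooth, independent of $k$, and supported in $\supp V$. We cancel the oscillating terms with
$$
\tau_2=\cT\Big(\frac{b\cos\theta+\frac14\Div V\cos2\theta}{k^2D_2U^2}\,e_2\otimes e_2\Big),
$$
which satisfies $\tau_2:D(U+w)=-b\cos\theta-\Div V\cos2\theta+O(1/k)$. Altogether,
$$
(\Sigma+\tau_1+\tau_2):D(U+w)=\Sigma:DU+\Div V+\Sigma:Dw+O(1/k).
$$
Taking first $\kappa$ small and then $k$ large proves the claim.
\end{proof}

Next we approximate an arbitrary stress with positive dissipation by isotropic ones.

\begin{lemma}\label{Llam}
For each $\Lambda\ge1$ there is a closed cone $\cQ_\Lambda\subset\bS_0\times\bS$, increasing in $\Lambda$, with the following properties.
\begin{enumerate}[$(a)$]
\item Let $O$ be bounded and open, let $(U,\Sigma)$ be admissible near $\overline O$ with states in $\cQ_\Lambda$ on $O$, and let $\ep>0$. There are an admissible pair $(w,\tau)$, compactly supported in $O$, and $\mu\in1+C_0^\infty(O)$ with $\Lambda^{-1}\le\mu\le\Lambda$, such that
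$$
\|\mu\bD(U+w)-(\Sigma+\tau)^\circ\|_{L_2(O)}<\ep.
$$
\item Every compact subset of $\{(\xi,\sigma)\in\bS_0\times\bS:\ \xi:\sigma>0\}$ lies in some $\cQ_\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the relaxation of a differential constraint, as in \cite{FM}. For $z=(\xi,\sigma)$, let
$$
\psi(z)=\min_{\Lambda^{-1}\le\mu\le\Lambda}|\mu\xi-\sigma^\circ|,\qquad
\bar\psi(z)=\inf\|\psi(z+(\bD w,\tau))\|_{L_2((0,1)^3)},
$$
where the infimum is over admissible pairs compactly supported in the cube. Both functions are Lipschitz, positively homogeneous, and unchanged when a multiple of $I$ is added to $\sigma$. Set $\cQ_\Lambda=\{\bar\psi=0\}$.

Let $z$ be a continuous field on $\overline O$. Fill $O$, up to a set of small measure, with disjoint cubes on which $z$ is nearly constant, and insert rescaled almost minimizers. This gives
\begin{equation}\label{loc}
\inf\|\psi(z+(\bD w,\tau))\|_{L_2(O)}\le\|\bar\psi(z)\|_{L_2(O)},
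\end{equation}
with the infimum over admissible pairs compactly supported in $O$. Thus $(a)$ holds with a measurable $\mu$. We then approximate $\mu$ a.e.\ by functions in $1+C_0^\infty(O)$ with the same bounds. We prove $(b)$ in three steps.

\emph{Step 1.} For a unit vector $n$, let $V_n=\{(a\otimes n)_\bS:a\perp n\}$. A matrix in $\bS$ is orthogonal to $V_n$ exactly when $n$ is one of its eigenvectors. Suppose that $z_0,z_1\in\cQ_\Lambda$ and $z_1-z_0=((a\otimes n)_\bS,S)$, where $a\perp n$ and $S\perp V_n$. We claim that the segment $[z_0,z_1]$ lies in $\cQ_\Lambda$. Since $\cQ_\Lambda$ is closed, it suffices to treat the midpoint $z$.

After adding a multiple of $I$, we may assume $Sn=0$. We use coordinates in which $n=e_3$. Let $\Theta$ be smooth and periodic, with $|\Theta''|\le1/2$ and $|\Theta''|=1/2$ off a small set. Let $\chi$ be a cutoff function for the cube, equal to one off a small set. Put
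$$
w=\cW(k^{-2}\chi\Theta(kx_3)a),\qquad\tau=\cT(k^{-2}\chi\Theta(kx_3)S).
$$
For nonsymmetric $S$, define $\tau$ instead by applying $\cW$ to the rows of $k^{-1}\chi\Theta'(kx_3)S$. Then $(\bD w,\tau)=\chi\Theta''(kx_3)(z_1-z_0)+O(1/k)$. Hence $\bar\psi(z+(\bD w,\tau))$ is as small in $L_2$ as we wish, and \eqref{loc} gives $\bar\psi(z)=0$.

Every real $3\times3$ matrix has a real eigenvector. Taking $a=0$, we conclude that $\{\sigma:(\xi,\sigma)\in\cQ_\Lambda\}$ is convex for each $\xi$.

\emph{Step 2.} Call a symmetric positive definite operator $T$ on $\bS_0$ \emph{attainable} if its graph lies in some $\cQ_\Lambda$. The identity is attainable, and so are positive multiples of attainable operators. By Step 1, the attainable operators form a convex cone. If $T$ is attainable and $\gamma>0$, define $T'$ by
$$
T'\xi:\xi=\tfrac12\min_{\zeta\in V_n}\big(T(\xi+\zeta):(\xi+\zeta)+\gamma|\xi-\zeta|^2\big).
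$$
At the minimizer, $T(\xi+\zeta)-\gamma(\xi-\zeta)\perp V_n$, and $T'\xi=\frac12(T(\xi+\zeta)+\gamma(\xi-\zeta))$. So $T'$ is attainable by Step 1.

Start from the identity, and repeat this operation with directions $n_1,\dots,n_4$ and the same $\gamma$. As $\gamma\downarrow0$, the resulting quadratic forms decrease to $2^{-4}\operatorname{dist}(\xi,V_{n_1}+\dots+V_{n_4})^2$, as one sees by interchanging infima. Thus the orthogonal projection onto $\bS_0\cap(\sum V_{n_i})^\perp$ is a limit of attainable operators.

Let $b,m$ be unit vectors with $b\otimes m\in\bS$ and $b\cdot m\ne0$. Choose pairwise independent $n_1,n_2,n_3\perp m$, and $n_4=b$. A matrix with these four eigenvectors is scalar on $m^\perp$, and so it lies in the span of $I$ and $b\otimes m$. Hence the projection onto $(b\otimes m)^\circ$ is a limit of attainable operators.

\emph{Step 3.} Let $\xi\in\bS_0\setminus\{0\}$. Suppose that $\zeta\in\bS_0$ and $\zeta:T\xi\ge0$ for all attainable $T$. By Step 2 and continuity,
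$$
(b\cdot\xi m)(b\cdot\zeta m)\ge0
$$
for all $b,m$ if $\bS$ consists of all matrices, and for all $b=m$ in the symmetric case. In either case the first factor is an indefinite quadratic form $q_1$, and the second is a quadratic form $q_2$.

Choose coordinates in which $q_1=t_1t_2+\tilde q(t_3,\dots)$. At its zeros with $(t_1,t_2)\ne0$, $q_1$ changes sign, so $q_2$ vanishes there. Solving for $t_1$ or $t_2$ and comparing coefficients gives $q_2=cq_1$. Thus $\zeta=c\xi$ with $c\ge0$. By the separation theorem, the convex cone $\{T\xi:T\text{ attainable}\}$ contains the open half space $\{\sigma\in\bS_0:\xi:\sigma>0\}$.

If $\xi:\sigma>0$, then $\sigma^\circ$ is therefore interior to a simplex in $\bS_0$ whose vertices are $T_i\xi$, with $T_i$ attainable. This remains true for nearby states, with the same $T_i$. By convexity, a neighborhood of $(\xi,\sigma)$ lies in one $\cQ_\Lambda$. Compactness gives $(b)$.
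\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
\emph{Step 1: the Cantor set.} Let $B_1$ be the ball of generation $0$. Each ball $B_r(z)$ has the two children $B_{\rho r}(z\pm re_1/2)$. Let $\cC_n$ be the union of the balls of generation $n$, and let $\cC=\bigcap\cC_n$. This Cantor set has dimension $\log2/\log(1/\rho)$. We fix $\rho$ so close to $1/2$ that $\dim_H\cC+d-3>s$.

Lemma \ref{Lblock} applies with $t=\rho$, and also with $t=1/\rho$ because $2\rho<1$. By Lemma \ref{Llam}~$(b)$, we may fix $\Lambda$ such that $\cQ_\Lambda$ contains the states of these two blocks and a neighborhood of $(P,P)$.

Suppose that an admissible pair has $DU=\Sigma=aP$, with $a>0$, on a ball $B_r(z)$. To \emph{insert} a block is to replace the pair on this ball by
$$
\big(U(z)+ar\,U_t((x-z)/r),\ a\Sigma_t((x-z)/r)\big).
$$
The result is admissible, and its new states lie in $\cQ_\Lambda$. On the children we have $DU=\Sigma=atP$, and at their centers $U$ takes the value $U(z)+are_1$.

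\emph{Step 2: induction.} We construct integers $0=n_0<n_1<\cdots$ and smooth functions $\mu_j:\bR^3\to[\Lambda^{-1},\Lambda]$. Let $(u_j,p_j)$ be the weak solution of
\begin{equation}\label{dir}
\Div(\mu_j\bD u_j)+\nabla p_j=0,\quad\Div u_j=0\quad\text{in }B_2,\qquad u_j=Px\quad\text{on }\partial B_2.
\end{equation}
It is smooth in $B_2$. With a suitable additive constant in $p_j$, the following will hold.
\begin{enumerate}[$(i)$]
\item $\mu_j=1$ on $\cC_{n_j}$, and $\mu_j=\mu_{j-1}$ outside $\cC_{n_{j-1}}$ if $j\ge1$.
\item $u_j^1\ge j-1$ and $|Du_j|\le2$ on $\cC_{n_j}$.
\item There is an admissible pair that equals $(u_j,\mu_j\bD u_j+p_jI)$ outside $\cC_{n_j}$, has states in $\cQ_\Lambda$ on $\cC_{n_j}$, and satisfies $DU=\Sigma=P$ on $\cC_{n_j+1}$.
\end{enumerate}
For $j=0$ we take $\mu_0=1$, $u_0=Px$, and $p_0=0$.

Given stage $j$, start from the pair in $(iii)$ and the balls of generation $n_j+1$. Insert the block with $t=1/\rho$ in all balls of $m$ successive generations. Then insert the block with $t=\rho$ in the next $m$ generations. During the first $m$ insertions, $ar$ stays equal to $\rho^{n_j+1}$, so each of them raises $U^1$ at the centers by this amount. The later ones also raise it. Let $n=n_j+1+2m$. For large $m$, we obtain a pair with
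$$
DU=\Sigma=P\quad\text{and}\quad U^1\ge j+1\qquad\text{on }\cC_n.
$$

Now apply Lemma \ref{Llam}~$(a)$ on $O=\cC_{n_j}\setminus\overline{\cC_n}$. Let $\mu_{j+1}$ be the resulting viscosity on $O$, and $\mu_j$ elsewhere. We still call the perturbed pair $(U,\Sigma)$. The error $\mu_{j+1}\bD U-\Sigma^\circ$ vanishes outside $O$ and has $L_2$ norm less than $\ep$. Subtract $\Div\Sigma=0$ from \eqref{dir}, and use the energy estimate with Korn's inequality. After adjusting the constant in the pressure, we find that
$$
\big(u_{j+1}-U,\ p_{j+1}-\tfrac13\operatorname{tr}\Sigma\big)
$$
is $O(\ep)$ in $W^1_2(B_2)\times L_2(B_2)$. In $\cC_n$ this difference solves the homogeneous Stokes system with constant viscosity. It is therefore $O(\ep)$ in $C^4(\overline{\cC_{n+1}})$, with a constant depending on $n$ but not on $\ep$.

Set $n_{j+1}=n+1$. For small $\ep$, $(i)$ and $(ii)$ hold. Let $\sigma_{j+1}=\mu_{j+1}\bD u_{j+1}+p_{j+1}I$. On each ball of generation $n+1$, apply Lemma \ref{Lcut} to $(U-u_{j+1},\Sigma-\sigma_{j+1})$, with an inner ball containing both children. Add the result to $(u_{j+1},\sigma_{j+1})$. For small $\ep$, the states on $\cC_{n+1}$ stay in the chosen neighborhood of $(P,P)$. This gives $(iii)$.

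\emph{Step 3: proof of $(a)$.} By $(i)$, $\mu=\lim\mu_j$ exists and is smooth outside $\cC$. It equals $\mu_j$ outside $\cC_{n_j}$. Let $(u,p)$ solve \eqref{dir} with $\mu$ in place of $\mu_j$. By $(ii)$ and the energy and Sobolev inequalities,
$$
\|u-u_j\|_{L_6(B_2)}\le C\|(\mu-\mu_j)\bD u_j\|_{L_2(B_2)}\le C|\cC_{n_j}|^{1/2}.
$$
Thus, for every ball $B$ of generation $n_j$,
$$
(u^1)_B\ge j-1-C|B|^{-1/6}|\cC_{n_j}|^{1/2}\ge j-1-C(2\rho^2)^{n_j/2}\longrightarrow\infty.
$$
So $u$ is essentially unbounded near every point of $\cC$.

We now regard all these functions as functions on $B_2\times\bR^{d-3}$ that do not depend on the last $d-3$ variables. We complete the velocities by zero components. The equations are preserved. Put $Z=\cC\times\bR^{d-3}$. After a dilation and a translation, we may assume that $\Omega$ meets $Z$ and has diameter less than $1/2$. Then $\Omega\subset B_2\times\bR^{d-3}$ and $\dim_H(Z\cap\Omega)=\dim_H\cC+d-3>s$. This proves $(a)$.

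\emph{Step 4: proof of $(b)$.} Suppose that $(v,\pi)$ is the first column of a Green function with pole $y\in Z\cap\Omega$. Take $\zeta\in C_0^\infty(\Omega)$ equal to one near $y$. The field
$$
\tau_j=\mu_j\bD u_j-cDu_j^\top+(p_j-(p_j)_{B_2})I
$$
is smooth and divergence free. By the energy estimate, $u_j$ and $\tau_j$ are bounded in $L_2(\Omega)$ uniformly in $j$. We use $\zeta u_j$ in Definition \ref{D1}~$(b)$ and subtract the identity $\int\tau_j:D(\zeta v)=0$. Since $A=A^*$ and $\Div u_j=\Div v=0$, we obtain
\begin{align*}
u_j^1(y)={}&(\zeta u_j^1)_\Omega+\int_\Omega\zeta(\mu-\mu_j)\bD u_j:Dv\\
&+\int_\Omega(ADv+\pi I):(u_j\otimes\nabla\zeta)-\int_\Omega\tau_j:(v\otimes\nabla\zeta).
\end{align*}
By $(ii)$, $|(\mu-\mu_j)\bD u_j|\le2\Lambda$. Moreover $Dv\in L_1(\Omega)$, and $v$, $Dv$, $\pi$ are square integrable on $\supp\nabla\zeta$. So the right side is bounded in $j$. This contradicts $u_j^1(y)\ge j-1$.
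\end{proof}

\begin{remark}\label{Rell}
The same blocks show that $d-2$ is optimal for elliptic systems without pressure, as considered in \cite{GO}. Starting from $(Px,P)$, perform only the insertions of Step 2, stage after stage. This gives admissible pairs $(U,\Sigma)$, one for each $j$, with $DU=\Sigma=P$ and $U^1\ge j$ on some $\cC_{n_j}$. Later stages change the pair only in $\cC_{n_j}$. Extend the pairs to $\bR^d$ as in Step 3, and define the operator
$$
A_j=I+\frac{\Sigma\otimes\Sigma}{\Sigma:DU}-\frac{DU\otimes DU}{|DU|^2}\qquad\text{on }\bR^{d\times d}.
$$
It is symmetric and satisfies $A_jDU=\Sigma$. It obeys \eqref{ell} with $\lambda$ independent of $j$, because the states lie in the cone over a fixed compact subset of $\{\xi:\sigma>0\}$. Let $A=\lim A_j$ outside $Z$. Step 4 applies with $\pi=0$ and $\tau_j=\Sigma$, and it does not need $\Div v=0$ in this case. Hence, for no $y\in Z$ does $-\Div(ADv)=\delta_ye_1$ have a solution that is locally $W^1_1$, and locally $W^1_2$ away from $y$.
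\end{remark}

\end{document}
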